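\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\numberwithin{Theorem}{section}
\numberwithin{equation}{section}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Claim}[Theorem]{Claim}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{Cantor sets of energy levels without periodic orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct smooth Hamiltonians with a Cantor set of compact regular energy levels carrying no periodic orbits. The examples live near symplectic tori and on twisted cotangent bundles of tori, where almost every level is known to carry a periodic orbit. Thus, in the almost existence theorem, ``almost every level'' cannot be replaced by ``all but countably many levels''. In class $C^r$ the exceptional set can have Hausdorff dimension of order $1/r$. For translation invariant Hamiltonians on the twisted cotangent bundle of the three-torus this order is optimal.
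\end{abstract}

\maketitle

\section{Introduction}

An autonomous Hamiltonian flow can miss periodic orbits on an individual energy level, but in many symplectic manifolds it has them on most levels. In $\R^{2n}$ this is the almost existence theorem of Hofer, Zehnder and Struwe, \cite{hz,st}. For a Hamiltonian with an isolated minimum along a closed symplectic submanifold of a geometrically bounded, symplectically aspherical manifold, Cieliebak, Ginzburg and Kerman \cite{cgk} found contractible periodic orbits on a dense set of low levels. Ginzburg and G\"urel \cite{gg04} improved ``dense'' to ``of full measure''.

These theorems leave open how large the set of exceptional levels can actually be; see \cite{gi05} for a discussion. In this paper we show that it can be uncountable, and that the exceptional levels can accumulate at regular levels.

\begin{Theorem}\label{thm:sub}
Let $\sigma$ be a constant symplectic form on $M=\T^{2m}$, $m\geq1$, and let $W=M\times\C$. There exist a $C^\infty$ proper function $H\colon W\to[0,\infty)$ and a Cantor set $K\subset[0,\infty)$ containing $0$ such that:
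\begin{enumerate}
\item the critical set of $H$ is $M\times\{0\}=\{H=0\}$;
\item no level $\{H=e\}$ with $e\in K\smallsetminus\{0\}$ carries a contractible periodic orbit.
\end{enumerate}
Assume in addition that the Hamiltonian vector field of the last coordinate on $M$ is not proportional to an integer vector, as is the case for almost every $\sigma$ when $m\geq2$. Then these levels carry no periodic orbits at all.
\end{Theorem}

The same phenomenon occurs in a constant magnetic field. Here bounded sets have finite Hofer--Zehnder capacity, so almost every level of a proper Hamiltonian carries a periodic orbit, \cite{gk}. Call a continuous non-decreasing function $\psi$, positive for $t>0$ and vanishing at $0$, a \emph{gauge of dimension zero} if $\log\psi(t)/\log t\to0$ as $t\to0$.

\begin{Theorem}\label{thm:twisted}
Let $\sigma$ be a constant two-form of rank two on $\T^n$, $n\geq3$, whose kernel contains no non-zero integer vector. Equip $T^*\T^n$ with the twisted form $\omega_0+\pi^*\sigma$. There exists a Hamiltonian $H=H(p)$, equal to $\|p\|^2$ outside a compact set and with no critical points off the zero section, and a Cantor set $K$ of positive values of $H$ whose levels carry no periodic orbits. Moreover, one can arrange either of the following:
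\begin{enumerate}
\item $H$ is $C^\infty$ and $K$ has positive Hausdorff measure with respect to any prescribed gauge of dimension zero;
\item $H$ is $C^r$, for a prescribed integer $r\geq2$, and $\dim_H K\geq c/r$, where $c>0$ is an absolute constant.
\end{enumerate}
\end{Theorem}

For $n=3$, nothing substantially larger is possible among Hamiltonians of this form.

\begin{Theorem}\label{thm:upper}
Let $\sigma\neq0$ be a constant two-form on $\T^3$ and let $H=H(p)$ be a proper $C^r$ Hamiltonian on the twisted cotangent bundle, $r\geq2$. Then the regular values of $H$ whose levels are non-empty and carry no contractible periodic orbit form a set of Hausdorff dimension at most $6/r$. For $H$ of class $C^\infty$ this set has dimension zero.
\end{Theorem}

Theorems \ref{thm:sub} and \ref{thm:twisted} should be compared with the known examples of levels without periodic orbits. The horocycle flow is one such level, \cite{gi96}. The counterexamples to the Hamiltonian Seifert conjecture of Ginzburg, Herman, Kerman and Ginzburg--G\"urel, \cite{gi95,gi97,he,ke,gg03}, treat one level at a time. Repeating the construction gives a sequence of such levels converging to a degenerate minimum, \cite{gg04}. Zehnder \cite{ze} found whole intervals of such levels in irrational tori, but there the almost existence theorem fails. To our knowledge, in a manifold where that theorem holds, no example was known in which these levels accumulate at a regular level. In the opposite direction, near a Morse--Bott non-degenerate symplectic minimum every low level carries a periodic orbit, \cite{gg09,us}. Hence the minimum in Theorem \ref{thm:sub} has to be degenerate.

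Several ingredients of the proof are borrowed. We stop an orbit by a pair of rest points with opposite drifts, as in Wilson's plug \cite{wi} and its Hamiltonian versions \cite{gi95,he}. We use an irrational linear flow to keep other orbits from closing up, as in \cite{ze}. The description of orbits by plane sections of the energy surface comes from the theory of metals; see \cite{no}. Smooth functions with a Cantor set of critical values are also classical; see \cite{yo}.

The new difficulty is the interaction between levels. The two rest points move in opposite directions when the energy varies, so a given pair works on one level only. On the neighboring levels it creates additional periodic orbits, and these must be stopped in turn. We resolve this by a recursive arrangement of rest points in which every orbit created at one scale is stopped at the next.

\begin{Remark}\label{rmk:limits}
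Our results do not settle the question in $\R^{2n}$: the construction uses the torus factor in an essential way. They also leave open whether the exceptional set of a $C^\infty$ Hamiltonian without symmetry can have positive dimension. Finally, the Hamiltonian in Theorem \ref{thm:twisted} is not convex in $p$, so its flow is not a twisted geodesic flow.
\end{Remark}

In Section \ref{sec:drift} we reduce the problem to one about families of planar Hamiltonians. In Section \ref{sec:cantor} we define the Cantor sets used in the construction. Theorems \ref{thm:sub} and \ref{thm:twisted} are proved in Section \ref{sec:proofs}, and Theorem \ref{thm:upper} in Section \ref{sec:size}.

\section{Hamiltonians with a drift}\label{sec:drift}

\subsection{Definition of drifting values}
Let $G(y,z)$ be a $C^2$ function. Here $y$ ranges over a line or a circle, and $z$ over the plane or the cylinder $\R\times S^1$, equipped with a constant area form. We view $G$ as a family of Hamiltonians $G_y=G(y,\cdot)$ with one degree of freedom. The \emph{drift} of a non-constant periodic orbit $\gamma$ of $G_y$ with minimal period $T$ is
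\[
D(\gamma)=\int_0^T\p_yG(y,\gamma(t))\,dt .
\]

\begin{Definition}
A regular value $e$ of $G$ is \emph{drifting} if $D(\gamma)\neq0$ for every $y$ and every non-constant periodic orbit $\gamma$ of $G_y$ on $\{G_y=e\}$.
\end{Definition}

This property is not affected by affine changes of $y$, by rescaling the area form, or by composing $G$ with a function whose derivative does not vanish. At a rest point of $G_y$ on a regular level of $G$ we have $\p_yG\neq0$. Hence, for a drifting value $e$,
\begin{equation}\label{eq:nonzero}
\int_0^T\p_yG(y,z(t))\,dt\neq0
\end{equation}
for every $T>0$ and every $T$-periodic solution $z(t)$ on $\{G_y=e\}$, constant or not.

Let $(J,\theta)$ be coordinates on the cylinder with area form $dJ\wedge d\theta$. Suppose that $\p_JG>0$ along $\gamma$ and that the level $\{G=e\}$ is given near $\gamma$ by $J=f(y,\theta)$. Then $|\dot\theta|=\p_JG$ and $\p_yf=-\p_yG/\p_JG$, so
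\begin{equation}\label{eq:area}
D(\gamma)=-\int_{S^1}\p_yf(y,\theta)\,d\theta .
\end{equation}
In other words, the orbits with zero drift are the sections $y=\mathit{const}$ of the level that enclose a critical area.

\subsection{Example: the product of a torus and a plane}
Let $W=M\times\C$ be as in Theorem \ref{thm:sub}. Denote by $y$ the last coordinate on $M$ and by $X$ its Hamiltonian vector field, which is constant and non-zero.

\begin{Lemma}\label{lem:product}
Let $e$ be a drifting value of $G$ and let $H=G(y,z)$. Then $\{H=e\}\subset W$ carries no contractible periodic orbit. If $X$ is not proportional to an integer vector, it carries no periodic orbit.
\end{Lemma}

\begin{proof}
Along the flow $y$ is constant, $z$ follows the flow of $G_y$, and the point of $M$ moves with velocity $(\p_yG)X$. By \eqref{eq:nonzero}, over a period its lift to $\R^{2m}$ is displaced by a non-zero multiple of $X$. This displacement must be an integer vector, and it vanishes when the orbit is contractible.
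\end{proof}

\subsection{Example: constant magnetic fields}
Let $\sigma$ be a constant two-form of rank two on $\T^n$. In suitable orthonormal coordinates on the universal cover, $\sigma=b\,dq_1\wedge dq_2$ with $b\neq0$. Write $p=(z,y,y')$, where $z=(p_1,p_2)$, $y=p_3$ and $y'=(p_4,\dots,p_n)$. For $H=H(p)$ the equations of motion are, up to the sign convention for $b$,
\begin{equation}\label{eq:motion}
\dot q=\p_pH,\qquad \dot p_1=b\,\dot q_2,\qquad \dot p_2=-b\,\dot q_1,\qquad \dot y=0,\qquad \dot y'=0 .
\end{equation}
Set $G(y,z)=H(z,y,0)$.

\begin{Lemma}\label{lem:magnetic}
\leavevmode
\begin{enumerate}
\item Assume that $\ker\sigma$ contains no non-zero integer vector and that $\p_{y'}H$ is everywhere a positive multiple of $y'$. If $e$ is a drifting value of $G$, then $\{H=e\}$ carries no periodic orbit.
\item Let $n=3$. If $e$ is a regular value of $H$ and $\{H=e\}$ carries no contractible periodic orbit, then $e$ is a drifting value of $G$.
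\end{enumerate}
\end{Lemma}

\begin{proof}
By \eqref{eq:motion}, when $p$ returns to its initial value so do the lifted coordinates $q_1$ and $q_2$. Hence the displacement of $q$ lies in $\ker\sigma$, and it equals $\int(\p_yH,\p_{y'}H)\,dt$.

For a periodic orbit as in (1), the displacement is an integer vector and therefore zero. This forces $y'=0$. Then $z(t)$ is, after rescaling time, a periodic solution for $G_y$ violating \eqref{eq:nonzero}. In (2), an orbit of $G_y$ with zero drift gives an orbit of $H$ with zero displacement, which is a contractible periodic orbit.
\end{proof}

\section{Two Cantor sets}\label{sec:cantor}

In this section we define a Cantor set $K$ of energy values and a Cantor set $B$ that will govern the positions of the rest points.

\subsection{The model function}
Let $\beta_0$ be the piecewise linear function that vanishes outside $[-2,6]$ and whose graph has the vertices
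\[
(-2,0),\quad(0,2),\quad(5/2,1/2),\quad(4,2),\quad(6,0).
\]
Let $\beta$ be its convolution with an even non-negative mollifier supported in $[-1/8,1/8]$. Then $\beta$ is smooth, non-negative, $1$-Lipschitz and supported in $[-17/8,49/8]$. For $|v|\leq1/4$,
\begin{equation}\label{eq:affine}
\beta(-1+v)=\beta(3+v)=1+v,\qquad \beta(1+v)=(7-3v)/5 .
\end{equation}
For $\eps=\pm1$ and small $\eta$ consider the odd function
\[
d_{\eps,\eta}(u)=\beta(\eps+\eta+u)-\beta(\eps+\eta-u).
\]
Set
\[
Z_{-1}=\{0\},\quad s_{-1}(u)=\sign u,\qquad Z_1=\{-2,0,2\},\quad s_1(u)=\sign\big(u(u^2-4)\big).
\]

\begin{Lemma}\label{lem:model}
There are constants $\kappa\in(0,1]$ and $\eta_0\in(0,1/8]$ such that, for $\eps=\pm1$ and $|\eta|\leq\eta_0$,
\begin{enumerate}
\item $|d_{\eps,\eta}(u)|\leq2\dist(u,Z_\eps)$ for all $u$;
\item $s_\eps(u)\,d_{\eps,\eta}(u)\geq\kappa\dist(u,Z_\eps)$ for $|u|\leq9/2$;
\item $s_\eps(u)\,d_{\eps,\eta}(u)\geq0$ for $|u|\geq9/2$.
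\end{enumerate}
\end{Lemma}

\begin{proof}
Let $|\eta|\leq1/8$. By \eqref{eq:affine}, within distance $1/8$ of $Z_\eps$ the function $d_{\eps,\eta}$ does not depend on $\eta$. It equals $2u$ when $\eps=-1$. When $\eps=1$ it equals $-6u/5$ near $0$ and $2(u\mp2)$ near $\pm2$. This gives (2) near $Z_\eps$. It also gives (1), because $d_{\eps,\eta}$ is $2$-Lipschitz.

Let $d^0_\eps$ be defined as $d_{\eps,0}$, with $\beta_0$ in place of $\beta$. Then $d^0_{-1}>0$ on $(0,7)$, while $d^0_1<0$ on $(0,2)$ and $d^0_1>0$ on $(2,5)$. The function $d_{\eps,0}$ is the mollification of $d^0_\eps$. Hence $s_\eps d_{\eps,0}>0$ on the compact set $\{|u|\leq9/2,\ \dist(u,Z_\eps)\geq1/8\}$. This persists for small $\eta$, which proves (2). Finally, $\beta(\eps+\eta-u)=0$ for $u\geq9/2$, which proves (3).
\end{proof}

\subsection{Scales and the set $K$}\label{sec:scales}
Fix a smooth non-decreasing function $\zeta$ with $\zeta=0$ on $(-\infty,1/2]$ and $\zeta=1$ on $[1,\infty)$. Fix $\delta\in(0,1]$ so small that $w=\delta\int\beta$ satisfies $w\max\zeta'\leq1/2$.

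The construction depends on a sequence $N_1,N_2,\dots$ with
\begin{equation}\label{eq:N}
N_1\geq N_*:=\max(2/\eta_0,\,400/\kappa),\qquad N_j\leq N_{j+1}\leq N_j+1 .
\end{equation}
Choose $a_1\in(0,1/100]$ with
\begin{equation}\label{eq:a1}
320\pi N_1a_1^2\leq\kappa\delta ,
\end{equation}
and set
\[
a_{j+1}=a_j/N_j,\qquad \mu_j=\delta\,4^{-j}/a_j,\qquad
K=\Big\{\sum_{j\geq1}\eps_ja_j\ \Big|\ \eps_j=\pm1\Big\}.
\]
Note that $\sum_{i\geq j}a_i\leq2a_j$ and that $K$ is a Cantor set with $K=-K$.

The regularity of our Hamiltonians will be controlled by the condition
\begin{equation}\label{eq:reg}
\sup_j\,a_j\,(4^jN_j)^{2k}<\infty .
\end{equation}

\begin{Lemma}\label{lem:size}
\leavevmode
\begin{enumerate}
\item For every gauge $\psi$ of dimension zero, one can choose $(N_j)$ so that \eqref{eq:reg} holds for all $k$ and $K$ has positive Hausdorff $\psi$-measure.
\item For every $r\geq2$, one can choose $(N_j)$ so that \eqref{eq:reg} holds for $k=r+1$ and $\dim_HK\geq c/r$, where $c>0$ is an absolute constant.
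\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\nu$ be the probability measure on $K$ for which the signs $\eps_j$ are independent and uniformly distributed. Two points of $K$ that differ in one of the first $j$ signs are more than $a_j$ apart. Hence a set with diameter in $[a_{j+1},a_j)$ has $\nu$-measure at most $2^{-j}$. By the mass distribution principle, $K$ has positive $\psi$-measure as soon as $\inf_j2^j\psi(a_{j+1})>0$.

(1) If $N_j\to\infty$, then $a_j$ decays faster than any exponential, whereas $N_j\leq N_1+j$. Thus \eqref{eq:reg} holds for all $k$. There is a positive sequence $t_j\to0$ such that $\psi(t)\geq t^{t_j}$ for $t\leq2^{-j}$ and all large $j$. Let $N_j\to\infty$ so slowly that $N_j^{t_j}\leq2$ for large $j$. Since $a_1N_j^{-j}\leq a_{j+1}\leq2^{-j}$, we get $\psi(a_{j+1})\geq a_1^{t_j}2^{-j}$ for large $j$.

(2) Take $N_j=N=\max(N_*,16^{r+1})$ for all $j$. Then \eqref{eq:reg} holds for $k=r+1$, and the gauge $\psi(t)=t^{\log2/\log N}$ satisfies the condition above.
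\end{proof}

\subsection{Cells and the set $B$}\label{sec:cells}
A \emph{cell} $C$ has a generation $j\geq1$, a center $x\in\R$ and an orientation $o=\pm1$. There is one cell of generation $1$, with center $0$ and orientation $-1$. A cell $(x,o)$ of generation $j$ has three children $C_k$, indexed by $k\in\{-1,1,3\}$. The child $C_k$ has center $x+oka_j$. Its orientation is $o$ for $k=-1,3$ and $-o$ for $k=1$.

To a cell of generation $j$ we attach the interval and the function
\[
I_C=[x-8a_j,\,x+8a_j],\qquad \beta_C(c)=\beta\big(o(c-x)/a_j\big).
\]
Since $N_j\geq400$, the following properties hold.
\begin{enumerate}
\item[(C1)] The support of $\beta_C$ lies in the interior of $I_C$.
\item[(C2)] The intervals of the children of $C$ lie in $I_C$, and $\beta_C\geq3/4$ on them.
\item[(C3)] Distinct cells of generation $j\geq2$ have centers at least $2a_{j-1}$ apart.
\end{enumerate}

Let $P_j$ be the sum of the functions $\beta_C$ over the $3^{j-1}$ cells of generation $j$. Let $B$ be the Cantor set of points that lie in an interval of every generation. Then
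\begin{equation}\label{eq:mass}
\mu_j\int P_j=3^{j-1}4^{-j}w,\qquad \sum_j\mu_j\int P_j=w .
\end{equation}
For $c\notin B$ set
\begin{equation}\label{eq:tau}
\tau(c)=\sum_j\mu_jP_j(c)-w\zeta'(c).
\end{equation}
The sum is locally finite on $\R\smallsetminus B$.

\section{Proofs of the main theorems}\label{sec:proofs}

Both constructions rest on the following statement, in which $(J,\theta)$ ranges over $\R\times\R/2\pi\Z$.

\begin{Proposition}\label{prop:plug}
Let $r\geq2$ be an integer and assume that \eqref{eq:reg} holds for $k=r+1$. There is a $C^r$ function $G(y,J,\theta)$ such that:
\begin{enumerate}
\item $G=J+y^2$ outside a compact subset of $\{|y|<4,\ |J|<20\}$;
\item $\p_JG\geq0$, and $G$ has no critical points;
\item every $e\in K$ is a drifting value of $G$.
\end{enumerate}
If \eqref{eq:reg} holds for all $k$, then $G$ is $C^\infty$.
\end{Proposition}

Before the modification, every level of $J+y^2$ has exactly one orbit with zero drift, the one with $y=0$. The proposition removes it on all levels in $K$ at once and creates no other such orbit on these levels.

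\subsection{Proof of Theorem \ref{thm:twisted}}
Choose $(N_j)$ as in Lemma \ref{lem:size}. In the notation of Lemma \ref{lem:magnetic}, set
\[
G_1(y,z)=100+G(y,\,|z|^2-100,\,\arg z).
\]
The difference $V=G_1-y^2-|z|^2$ is compactly supported and vanishes near $z=0$. The only critical point of $G_1$ is the origin, and all values in $100+K$ are drifting.

Let $\rho$ be a smooth compactly supported function, equal to $1$ near $0$, with $\max|\rho'|\cdot\max|V|<1$. Put
\[
H(p)=\|p\|^2+\rho(|y'|^2)\,V(y,z).
\]
Then $\p_{y'}H=2(1+\rho'V)\,y'$ is a positive multiple of $y'$, and $H(z,y,0)=G_1(y,z)$. Hence $p=0$ is the only critical point of $H$ as a function of $p$. By Lemma \ref{lem:magnetic}(1), the levels with values in $100+K$ carry no periodic orbits. The statements about the size of this set follow from Lemma \ref{lem:size}. \qed

\subsection{Proof of Theorem \ref{thm:sub}}
Take $G$ of class $C^\infty$ and rescale $y$ to range over $\R/20\Z$. Choose a smooth function $g$ on this circle with $g=-y^2$ on $[-4,4]$, with $g=(y-10)^2-50$ on $[6,14]$, and with no critical points other than $0$ and $10$. Thus $|g|\leq50$. Define
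\[
G_2(y,J,\theta)=
\begin{cases}
G(y,J,\theta)&\text{for }|y|\leq4,\\
-G(y-10,\,-J-50,\,\theta)&\text{for }|y-10|\leq4,\\
J-g(y)&\text{otherwise.}
\end{cases}
\]
This function is smooth, non-decreasing in $J$, and has no critical points. It equals $J-g(y)$ for $|J|\geq70$. Every $e\in K$ is a drifting value. In the first two regions this follows from Proposition \ref{prop:plug} and $K=-K$. In the third region $\p_yG_2=-g'(y)\neq0$.

Next we transfer $G_2$ to the plane. Let $\Lambda=2000$. Choose a smooth function $\rho\colon\R\to[0,1]$ supported in $(1,\Lambda)$, equal to $1$ on $[900,1100]$, with $|\rho'|\leq1/100$. Set
\[
G_3(y,z)=
\begin{cases}
1000+G_2(y,\,|z|^2-1000,\,\arg z)&\text{for }900\leq|z|^2\leq1100,\\
|z|^2-\rho(|z|^2)\,g(y)&\text{otherwise.}
\end{cases}
\]
Then $G_3$ is smooth, non-decreasing in $|z|$, and has no critical points with $z\neq0$. It equals $|z|^2$ outside a compact subset of $\{1<|z|^2<\Lambda\}$. The levels with values in $1000+K$ lie in the first region, so these values are drifting.

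Finally, we repeat this function on a sequence of annuli. Let $\hat G=|z|^2$ for $|z|\geq1$, and let
\[
\hat G(y,z)=\Lambda^{-i}G_3(y,\Lambda^{i/2}z)\quad\text{for}\quad\Lambda^{-i}\leq|z|^2\leq\Lambda^{1-i},\quad i\geq1 .
\]
For $z\neq0$ the function $\hat G$ is smooth and has no critical points, and $\Lambda^{-1}|z|^2\leq\hat G\leq\Lambda|z|^2$. Near $z=0$ each derivative of $\hat G$ is bounded by a power of $1/|z|$. Therefore $H=\hat G\exp(-1/\hat G)$ extends smoothly by zero to $z=0$, and it satisfies (1).

The images of the sets $\Lambda^{-i}(1000+K)$ under $t\mapsto t\exp(-1/t)$ consist of drifting values of $H$. Together with $0$ they form a Cantor set. Lemma \ref{lem:product} finishes the proof. \qed

\subsection{Proof of Proposition \ref{prop:plug}}

\subsubsection{Outline of the proof}
We prescribe the levels of $G$ as graphs over $(y,\theta)$. This makes the drift exactly computable from \eqref{eq:area}. What must be checked is that these graphs are the levels of a differentiable function, and that the drift does not vanish. These are the two claims below.

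Choose smooth functions $\chi_j\colon S^1\to[0,1]$ with
\[
\chi_j=1\ \text{ for }|\theta|\leq\tfrac12+\tfrac1{j+1},\qquad
\chi_j=0\ \text{ for }|\theta|\geq\tfrac12+\tfrac1j,
\]
and with $|\chi_j^{(l)}|\leq C_l\,j^{2l}$ for every $l$. Thus $\chi_{j-1}=1$ on $\supp\chi_j$, and $\ell_j=\int\chi_j$ lies in $[1,3]$. Set
\[
\phi_j(c)=\frac{\mu_j}{\ell_j}\Big(\int_{-\infty}^cP_j-\zeta(c)\int_{\R}P_j\Big),\qquad
\Phi(c,\theta)=\sum_j\chi_j(\theta)\phi_j(c).
\]
By \eqref{eq:mass}, $|\phi_j|\leq w(3/4)^j$. Hence $\Phi$ is continuous. It vanishes unless $|c|<1$ and $|\theta|<3/2$.

If $c\notin B$, then near $c$ all but finitely many $\phi_j$ are affine functions of $\zeta$, with coefficients of size $O((3/4)^j)$. Thus $\Phi$ is smooth on $(\R\smallsetminus B)\times S^1$, and there
\begin{equation}\label{eq:int}
\int_{S^1}\p_c\Phi(c,\theta)\,d\theta=\tau(c).
\end{equation}

Put $F(c,\theta)=c+\Phi(c,\theta)$. Since $w\max\zeta'\leq1/2$, we have $F(c',\theta)-F(c,\theta)\geq(c'-c)/2$ for $c'>c$. Let $h(J,\theta)$ be the inverse of $F$ in the first variable. It is continuous and increasing in $J$. It equals $J$ unless $|J|<1$ and $|\theta|<3/2$, and $|h|<1$ whenever $|J|<1$.

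\begin{Claim}\label{claim:smooth}
If \eqref{eq:reg} holds for $k=r+1$, then $h$ is $C^r$. Furthermore, $dh=0$ at the point $(F(c,0),0)$ for every $c\in B$.
\end{Claim}

\begin{Claim}\label{claim:sign}
Let $e\in K$ and let $y$ be such that $e+y\notin B$ and $e-y\notin B$. Then
\[
\Delta(y):=-4\pi y+\tau(e+y)-\tau(e-y)\neq0 .
\]
\end{Claim}

Let us derive the proposition from the claims. Set $G_0=J+y^2$ and
\[
\tilde G(y,J,\theta)=
\begin{cases}
h(G_0+y,\ \theta)-y&\text{for }|\theta|\leq\pi/2,\\
h(G_0-y,\ \theta-\pi)+y&\text{for }|\theta-\pi|\leq\pi/2 .
\end{cases}
\]
Both expressions equal $G_0$ near $\theta=\pm\pi/2$, so $\tilde G$ is $C^r$. Let $\lambda\colon\R\to[0,1]$ be smooth, equal to $1$ on $[-2,2]$ and supported in $[-3,3]$. Define
\[
G=G_0+\lambda(y)(\tilde G-G_0).
\]

Where $G\neq G_0$ we have $|y|\leq3$ and $|J+y^2\pm y|<1$ for one of the signs. This gives (1).

Next, $\p_JG=1-\lambda+\lambda\,\p_Jh\geq0$. It vanishes only where $\lambda=1$ and $\p_Jh=0$. At such a point $\lambda'=0$, and so $\p_yG=\mp1$. This gives (2).

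To prove (3), observe that where $\tilde G\neq G_0$ the three numbers $G_0$, $\tilde G$ and $G$ all lie within distance less than $1$ of $\mp y$. If in addition $|y|\geq2$, all three have absolute value greater than $1$. Hence $\{|G|<1\}=\{|\tilde G|<1\}$, and $G=\tilde G$ on this set. For $e\in K$ the level $\{G=e\}$ is therefore the graph
\begin{equation}\label{eq:graph}
J=e-y^2+\Phi(e+y,\theta)+\Phi(e-y,\theta-\pi).
\end{equation}

For each $y$ the set $\{G_y=e\}$ is thus a topological circle. A non-constant periodic orbit on it has to be the whole circle. If $e+y\in B$ or $e-y\in B$, then by Claim \ref{claim:smooth} this circle contains a rest point, at $\theta=0$ or $\theta=\pi$. So it contains no non-constant periodic orbit. Otherwise $\p_JG>0$ along the circle. By \eqref{eq:area}, \eqref{eq:int} and \eqref{eq:graph} its drift is $-\Delta(y)$, which is non-zero by Claim \ref{claim:sign}.

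The function $G$ does not depend on $r$, so the last assertion of the proposition follows as well. It remains to prove the claims.

\subsubsection{Proof of Claim \ref{claim:smooth}}
Let $F_n=c+\sum_{j\leq n}\chi_j\phi_j$. This function is smooth and $\p_cF_n\geq1/2$. Let $h_n$ be its inverse in the first variable. Since $F_n\to F$ uniformly, $h_n\to h$ uniformly. We will bound the derivatives of $h_n$ of orders $1,\dots,r+1$ independently of $n$. The Arzel\`a--Ascoli theorem then shows that $h_n\to h$ in $C^r$. Below, $C$ denotes constants independent of $n$, of $j$ and of the point.

Fix a point $(c,\theta)$. Let $j\leq n$ be the largest index such that $\theta\in\supp\chi_j$ and $c$ lies in an interval of generation $j$. Set $j=1$ if there is no such index. By (C1), the products $\chi_iP_i$ with $j<i\leq n$ vanish near $(c,\theta)$. For $\alpha\geq1$ we have
\[
\big|\mu_iP_i^{(\alpha-1)}\big|\leq C\mu_ia_i^{1-\alpha}\leq C4^{-i}a_i^{-\alpha}.
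\]
The terms containing $\zeta$, and the undifferentiated functions $\phi_i$, are $O((3/4)^i)$. The derivatives of $\chi_i$ grow only polynomially in $i$. Summing over $i$, we obtain
\begin{equation}\label{eq:upper}
\big|\p_c^\alpha\p_\theta^lF_n(c,\theta)\big|\leq Ca_j^{-\alpha}\qquad\text{for }(\alpha,l)\neq(0,0),\quad\alpha+l\leq r+1 .
\end{equation}
If $j\geq2$, then $\chi_{j-1}(\theta)=1$, $\zeta'(c)=0$ and, by (C2), $P_{j-1}(c)\geq3/4$. Hence
\begin{equation}\label{eq:lower}
\p_cF_n(c,\theta)\geq\mu_{j-1}/4 .
\end{equation}

In the coordinates $(c,\theta)$, the partial derivatives with respect to the coordinates $(J,\theta)$ are the operators
\[
(\p_cF_n)^{-1}\p_c\qquad\text{and}\qquad\p_\theta-(\p_\theta F_n)(\p_cF_n)^{-1}\p_c ,
\]
and $h_n=c$. By induction, a derivative of $h_n$ of order $k\geq1$ is a universal linear combination of terms
\[
(\p_cF_n)^{-s}\prod_i\p_c^{\alpha_i}\p_\theta^{l_i}F_n,\qquad\text{where}\quad1\leq s\leq2k-1,\quad\sum_i\alpha_i=s-1,
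\]
and $1\leq\alpha_i+l_i\leq k$. For $j=1$ such a term is bounded, by \eqref{eq:upper} and $\p_cF_n\geq1/2$. For $j\geq2$, by \eqref{eq:upper} and \eqref{eq:lower}, it is at most
\[
C\mu_{j-1}^{-s}a_j^{1-s}=Ca_j(\mu_{j-1}a_j)^{-s}\leq Ca_j(4^jN_j)^{2k},
\]
because $\mu_{j-1}a_j=\delta4^{1-j}/N_{j-1}$. For $k\leq r+1$ this is bounded by \eqref{eq:reg}. Thus $h$ is $C^r$.

Now let $c\in B$. By \eqref{eq:lower} with $j=n$, we have $\p_cF_n(c,0)\to\infty$, while $\p_\theta F_n$ stays bounded. Hence $dh_n\to0$ at the points $(F_n(c,0),0)$. These points converge to $(F(c,0),0)$ and $h_n\to h$ in $C^1$. So $dh=0$ there. \qed

\subsubsection{Proof of Claim \ref{claim:sign}}
Write $e=\sum\eps_ja_j$ and $e_j=\sum_{i\leq j}\eps_ia_i$, with $e_0=0$. Thus $|e-e_{j-1}|\leq2a_j$.

Suppose first that $|y|>10a_1$. Then $|e\pm y|>8a_1$, so all $P_j(e\pm y)$ vanish. For $y>0$ we get $\Delta(y)=-4\pi y-w\zeta'(e+y)<0$, and $\Delta$ is odd. From now on $|y|\leq10a_1$, so the terms with $\zeta'$ vanish. Put
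\[
R_j(y)=-4\pi y+\sum_{i<j}\mu_i\big(P_i(e+y)-P_i(e-y)\big).
\]

Call an ordered pair $(C,C')$ of cells of generation $j$ \emph{matched} if the cells have the same orientation $o$ and their centers satisfy $x+x'=2e_{j-1}$. Its \emph{position} is $y_0=x-e_{j-1}=e_{j-1}-x'$. We use the coordinate
\[
u=o\,(y-y_0)/a_j
\]
and call $\{|u|\leq10\}$ the \emph{window} of the pair. A matched pair is \emph{good} if on its window
\begin{enumerate}
\item[(G1)] $|R_j|\leq\kappa\mu_j/(2N_j)$, and
\item[(G2)] $R_j$ is non-zero and has the sign of $u$ wherever $|u|\geq1$.
\end{enumerate}

The cell of generation $1$ is matched with itself, and the window is $|y|\leq10a_1$. This pair is good. Indeed, $R_1=-4\pi y$ and $u=-y/a_1$, and (G1) follows from \eqref{eq:a1}.

Now let $(C,C')$ be a good pair of generation $j$. We analyze $\Delta$ on its window in three steps.

\smallskip
\emph{Step 1: the sign of $R_{j+1}$.} On the window, $|e+y-x|\leq12a_j$ and $|e-y-x'|\leq12a_j$. By (C1)--(C3), among the cells of generation at least $j$, only $C$ and its descendants contribute at the point $e+y$. Likewise, only $C'$ and its descendants contribute at $e-y$. Set
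\[
\eps=o\,\eps_j,\qquad\eta=o\,(e-e_j)/a_j .
\]
Then $|\eta|\leq2/N_j\leq\eta_0$, and
\[
\beta_C(e+y)=\beta(\eps+\eta+u),\qquad\beta_{C'}(e-y)=\beta(\eps+\eta-u).
\]
Hence, on the window,
\begin{equation}\label{eq:step}
R_{j+1}=R_j+\mu_j\,d_{\eps,\eta}(u).
\end{equation}
We assert that
\begin{equation}\label{eq:sign}
s_\eps(u)\,R_{j+1}>0\qquad\text{whenever}\quad|u|\leq10\quad\text{and}\quad\dist(u,Z_\eps)\geq1/N_j .
\end{equation}
For $|u|\leq9/2$ this follows from Lemma \ref{lem:model}(2) and (G1). For $|u|\geq9/2$ it follows from Lemma \ref{lem:model}(3) and (G2).

\smallskip
\emph{Step 2: the zeros are covered by good pairs.} The children $C_k$ and $C'_{k'}$ form a matched pair for the following indices:
\[
(k,k')=(-1,-1)\ \text{ if }\eps=-1;\qquad(k,k')=(-1,3),\,(1,1),\,(3,-1)\ \text{ if }\eps=1 .
\]
The position of such a pair is at $u=u_0:=(k-k')/2$. These positions are exactly the points of $Z_\eps$. The window of the pair is $|u-u_0|\leq10/N_j$.

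Each of these pairs is good. On its window, by \eqref{eq:step}, (G1) and Lemma \ref{lem:model}(1),
\[
|R_{j+1}|\leq\frac{21\mu_j}{N_j}\leq\frac{\kappa\mu_j}{16}\leq\frac{\kappa\mu_{j+1}}{2N_{j+1}} .
\]
Here we used \eqref{eq:N} and $\mu_{j+1}=\mu_jN_j/4$. This is (G1).

The coordinate of the new pair is $u'=N_j(u-u_0)$ for $k=-1,3$. For $k=1$ the orientation is reversed, and $u'=-N_j(u-u_0)$. In both cases $\sign u'=s_\eps(u)$ on the new window. Thus (G2) follows from \eqref{eq:sign}.

\smallskip
\emph{Step 3: the remaining cells do no harm.} Suppose that $y$ lies in the window of $(C,C')$ but in none of the windows from Step 2. The child $C_k$ and its descendants contribute to $\Delta(y)-R_{j+1}(y)$ only if $e+y\in I_{C_k}$. This implies
\[
|u-(k-\eps)|\leq10/N_j ,
\]
and the contribution is non-negative. Similarly, $C'_{k'}$ and its descendants contribute only if $|u-(\eps-k')|\leq10/N_j$, and their contribution is non-positive.

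If $\eps=1$, all these intervals are windows from Step 2, so $\Delta(y)=R_{j+1}(y)$. If $\eps=-1$, the remaining intervals are centered at $u=2,4$ for the non-negative contributions and at $u=-2,-4$ for the non-positive ones. So every contribution has the sign $s_{-1}(u)$ or vanishes. In either case \eqref{eq:sign} gives $s_\eps(u)\Delta(y)>0$.

\smallskip
To finish the proof, start from the good pair of generation $1$. Pass to a good pair of the next generation, as in Step 2, for as long as $y$ lies in the window of one. If this never stopped, $e+y$ would lie within $12a_j$ of the center of a cell of generation $j$ for every $j$. Each interval $I_C$ meets the closed set $B$, so we would have $e+y\in B$, contrary to the hypothesis. Hence the process stops, and then $\Delta(y)\neq0$ by Step 3.

This proves Claim \ref{claim:sign}, and with it Proposition \ref{prop:plug}. \qed

\section{The size of the exceptional set}\label{sec:size}

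In this section we show that pairs of rest points with opposite drifts are the only way to produce a drifting value. Theorem \ref{thm:upper} then follows from a quantitative form of Sard's theorem.

\begin{Proposition}\label{prop:pair}
Let $G\colon\R\times\C\to\R$ be a proper $C^2$ function and let $e$ be a drifting value with non-empty level. Then there exist $y$ and two critical points $z_1,z_2$ of $G_y$ on $\{G_y=e\}$ such that $\p_yG(y,z_1)>0>\p_yG(y,z_2)$.
\end{Proposition}

\begin{proof}
Assume the contrary, and let $S\subset\R^3$ be a connected component of $\{G=e\}$. It is a closed surface. A \emph{leaf} is a connected component of the intersection of $S$ with a plane $y=\mathit{const}$. A leaf without rest points is a periodic orbit, and we assign to it the sign of its drift. To any other leaf we assign the sign of $\p_yG$ at its rest points, which is well defined by assumption. We claim that the resulting function $S\to\{\pm1\}$ is locally constant.

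Near a periodic leaf this follows from the continuity of the drift. Let $\Gamma$ be a leaf with rest points, say of positive sign. Consider points converging to a point of $\Gamma$, and let $\Gamma_i$ be the leaves through them. It suffices to find a subsequence of leaves of positive sign. We may assume that the $\Gamma_i$ converge in the Hausdorff metric to a compact, connected, invariant set $\Gamma_\infty\subset\Gamma$.

Choose a neighborhood $U$ of the set of rest points of $\Gamma$ on which $\p_yG\geq c_0>0$. If infinitely many $\Gamma_i$ contain rest points, these accumulate at rest points of $\Gamma$ and we are done. We are also done if infinitely many $\Gamma_i$ lie in $U$. So assume that the $\Gamma_i$ are periodic orbits not contained in $U$.

The set $\Gamma_\infty$ contains a rest point, since otherwise it would be a periodic orbit and hence all of $\Gamma$. Therefore the time that $\Gamma_i$ spends in $U$ during one period tends to infinity. On the other hand, $\Gamma\smallsetminus U$ is covered by finitely many flow boxes in $S$, each meeting every plane $y=\mathit{const}$ in at most one arc. Hence the time spent outside $U$ stays bounded. It follows that $D(\Gamma_i)\to+\infty$, which proves the claim.

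Thus the sign is constant on $S$. However, the points where $y|_S$ attains its maximum and its minimum are rest points. The gradient of $G$ points either outward everywhere on $S$ or inward everywhere. So $\p_yG$ has opposite signs at these two points, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Write $H=G(y,z)$ as in Section \ref{sec:drift}, and let $e$ belong to the set in question. By Lemma \ref{lem:magnetic}(2), $e$ is a drifting value. Take $y,z_1,z_2$ from Proposition \ref{prop:pair} and choose $t\in(0,1)$ with
\[
t\,\p_yG(y,z_1)+(1-t)\,\p_yG(y,z_2)=0 .
\]
Then $(y,z_1,z_2,t)$ is a critical point, with critical value $e$, of the $C^r$ function
\[
(y,z_1,z_2,t)\mapsto t\,G(y,z_1)+(1-t)\,G(y,z_2)
\]
on $\R^6$. The set of critical values of a $C^r$ function on $\R^d$ has zero $(d/r)$-dimensional Hausdorff measure, \cite[Theorem 3.4.3]{fe}. The theorem follows.
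\end{proof}

Together, Theorems \ref{thm:twisted} and \ref{thm:upper} determine the possible size of the exceptional set for Hamiltonians $H(p)$ on $T^*\T^3$ in a constant magnetic field of irrational direction. In class $C^r$ the supremum of its dimension lies between $c/r$ and $6/r$. In class $C^\infty$ its dimension is zero, but no single gauge of dimension zero makes it a null set for all $H$.

\end{document}
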